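\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\hd}{\mathsf h}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Non-periodic ground states in one-dimensional nearest-neighbor quantum lattice-gas models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which kinds of order can be forced by non-frustrated, translation-invariant, finite-range interactions in one dimension when classical particles are coupled to quantum spins. A subshift is the set of ground-state configurations of such a model if and only if it is defined by forbidden patterns which an algorithm can list. Nearest-neighbor interactions always suffice. In particular, it is undecidable whether a quantum spin chain is frustrated. For the Fibonacci system, and for every Sturmian system of algebraic density, we construct a nearest-neighbor model with a unique translation-invariant ground state, which is stable against small finite-range perturbations of the interactions between the particles.
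\end{abstract}

\section{Introduction}

The existence of quasicrystals \cite{shechtman} raises the question of how simple a translation-invariant interaction can be if it is to force non-periodic order. In two dimensions, non-periodic tilings \cite{berger,robinson} show that at zero temperature nearest-neighbor interactions are enough. In four dimensions there are finite-range models with non-periodic Gibbs states \cite{MT}. One dimension is different, since every classical finite-range model there has a periodic ground-state configuration \cite{BAN,RS}.

One-dimensional constructions have therefore used interactions of infinite range. If arbitrarily many particles may interact, every uniquely ergodic system can be obtained \cite{aubry,radin}. Four-body interactions produce the Thue-Morse system \cite{GMRE}. Van Enter, Koivusalo and Mi\k{e}kisz \cite{EKM} obtained all Sturmian systems from non-frustrated pair interactions and one extra finite-range term. They asked which properties of interactions are really needed for non-periodic order, and whether one-dimensional non-periodic ground states can be stable, at least at zero temperature. Their models turned out to be unstable when the couplings decay fast \cite{GM1}; see \cite{GM2} for stability results under slow decay.

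Here we show that the infinite range is unnecessary if every site also carries a finite-dimensional quantum spin. The particles remain classical, like the ions of the Falicov-Kimball model \cite{KL}. Our main result, Theorem \ref{thm:main}, is a complete characterization. The sets of ground-state configurations of non-frustrated finite-range models are exactly the \emph{effective} subshifts, those defined by an algorithmically listed family of forbidden patterns, and each of them comes from a nearest-neighbor interaction. This covers all primitive substitution systems and all Sturmian systems of computable density. Under mild assumptions the translation-invariant ground state of the whole quantum system is unique (Theorem \ref{thm:unique}). Finally, Sturmian order of algebraic density can be made stable against all small finite-range perturbations of the interactions between the particles, while Thue-Morse order never can (Theorems \ref{thm:sbc} and \ref{thm:stable}). Thus a nearest-neighbor chain can keep an irrational density over a whole interval of chemical potentials.

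Our spins have a very large dimension and the models are not meant to describe materials. We also stress that we do not prove stability against perturbations which act on the spins.

Let us describe the closest earlier work. The Falicov-Kimball chain, which is frustrated, has most-homogeneous ground states at rational densities when the coupling is large in terms of the denominator \cite{lemberger}. Hochman \cite{hochman} realized effective subshifts inside three-dimensional systems of finite type, and two dimensions were reached in \cite{DRS,AS}. Our theorem removes the last extra dimension. Computations were encoded in translation-invariant quantum chains in \cite{GI,BCLP}; there they take place between the ends of the chain, or between markers placed by a frustrated interaction. The mere absence of periodicity has algebraic precedents, in the algebras attached to translations of elliptic curves \cite{ATV} and in the finitely presented infinite nil semigroup of Ivanov-Pogodaev and Kanel-Belov \cite{IPKB}. Our tools are self-simulation, which we take from G\'acs \cite{gacs} and from Durand, Romashchenko and Shen \cite{DRS}, reversible computation \cite{bennett} controlled by a Feynman clock \cite{feynman}, and Hamiltonians of the Rokhsar-Kivelson type \cite{RK}.

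In Section 2 we define the models and show that their order is always effective. In Section 3 we construct reversible local rules which simulate themselves on larger and larger scales. Section 4 contains the characterization of ground-state configurations. Uniqueness is proved in Section 5 and stability in Section 6. We close with a discussion in Section 7.

\section{Order in non-frustrated one-dimensional models}

Let $\A$ be a finite alphabet of particle types and let $T$ be the shift on $\A^\Z$, $(T\eta)_i=\eta_{i+1}$. For a family $\F$ of finite words, the \textbf{subshift} $X_\F$ consists of the sequences with no factor (finite subword) in $\F$.

\begin{definition}
A subshift is \textbf{effective} if it equals $X_\F$ for a recursively enumerable family $\F$.
\end{definition}

\begin{remark}\label{rem:poly}
One may assume that membership in $\F$ is decidable in polynomial time. Indeed, replace $\F$ by the family of words $u$ which have a prefix listed during the first $|u|$ steps of the enumeration.
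\end{remark}

\begin{example}[Sturmian systems]
For an irrational $\alpha\in(0,1)$, the Sturmian system $X_\alpha$ consists of the sequences $n\in\{0,1\}^\Z$ for which there are numbers $\phi_i$ with
\begin{equation}\label{eq:sturm}
\phi_i\in[0,1],\qquad \phi_{i+1}=\phi_i+\alpha-n_i .
\end{equation}
It is uniquely ergodic and has $k+1$ factors of length $k$, each with $\lfloor k\alpha\rfloor$ or $\lceil k\alpha\rceil$ particles \cite{fogg}. For $\alpha=(3-\sqrt5)/2$ it is the Fibonacci system.

If $\alpha$ is computable, we can list the words for which \eqref{eq:sturm} has no solution, so $X_\alpha$ is effective. Conversely, if $X_\alpha$ is effective, then by compactness we can list all words which are not its factors. Waiting until the remaining words of length $k$ have only two particle numbers, we find $\alpha$ up to $1/k$. So $X_\alpha$ is effective exactly when $\alpha$ is computable.
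\end{example}

\begin{definition}
A \textbf{quantum lattice-gas model} of range $R$ has the one-site space $\C^\A\otimes\C^d$ and an interaction
\[
h=\sum_{u\in\A^{R+1}}|u\rangle\langle u|\otimes h(u),
\]
where the $h(u)$ are positive semidefinite matrices acting on $R+1$ consecutive spins. For an interval $\Lambda$, let $H_\Lambda$ be the sum of the translates $h_i$ contained in $\Lambda$, and let $H(u)$ be its restriction to the particle configuration $u\in\A^\Lambda$. A sequence $\eta$ is a \textbf{ground-state configuration} if $\ker H(u)\ne0$ for every factor $u$ of $\eta$. These sequences form a subshift $X(h)$. The model is \textbf{non-frustrated} if $X(h)\neq\emptyset$.
\end{definition}

A \textbf{ground state} of a non-frustrated model is a state $\omega$ of the infinite chain with $\omega(h_i)=0$ for all $i$. Its particle configuration lies in $X(h)$ almost surely. Taking limits of vectors from $\ker H(u)$, we see that every $\eta\in X(h)$ is the particle configuration of some ground state. For a translation-invariant state we write $e(\omega)=\omega(h_0)$ for the energy per site.

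If all $h(u)$ are diagonal, the model is classical, and a non-empty $X(h)$ contains a periodic sequence. In general we have the following restriction. Note that the matrix elements are not assumed to be computable.

\begin{theorem}\label{thm:necessary}
For every quantum lattice-gas model, $X(h)$ is effective.
\end{theorem}

\begin{proof}
The matrix elements of $h$ generate a field isomorphic to a finite extension of some $\mathbb Q(t_1,\dots,t_k)$. Arithmetic in such a field can be carried out exactly. So the family $\{u:\det H(u)\neq0\}$, which defines $X(h)$, is decidable.
\end{proof}

\section{Local rules which simulate themselves}

\begin{definition}
A \textbf{rule} with block length $L$ consists of a set of symbols $\Sigma=\{0,1\}^m$ and seven involutions $U_1,\dots,U_7$ of $\Sigma^2$, which depend on a parameter in $\A^{2L}$. Every site carries a symbol and a fixed block of $L$ letters of $\A$, its \textbf{background}. A \textbf{move} applies one $U_j$ to the symbols of two neighboring sites, with their background as the parameter. Two words are \textbf{connected} if finitely many moves lead from one to the other. A symbol whose first bit is $1$ is an \textbf{alarm}. A finite or bi-infinite word is \textbf{safe} if it is not connected to any word containing an alarm.
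\end{definition}

Fix a family $\F$ decidable in polynomial time and an integer $b\ge2$. We will define rules $S(Q,L)$ in which the sites group into \emph{colonies} of $Q$ sites, and each colony behaves as one site of $S(bQ,QL)$. Large colonies are able to find long forbidden words in the background. Put
\[
P=2Q^2L,\qquad r=\min\bigl(L,\lceil\log_2Q\rceil^{10}\bigr).
\]

\noindent\emph{Symbols.} A symbol consists of the alarm bit, a \emph{data bit} and a \emph{mark}. The marks are:
\begin{itemize}
\item the arrows $\lm_i$ and $\rmk_i$, $0\le i\le 2Q-2$;
\item the \emph{idle heads} $\hd_{i,k}$, with $i,k\ge0$ and $i+k=Q-1$;
\item the \emph{busy heads} $\hd_{i,k}(j,t,\rho)$, with $i,k\ge0$ and $i+k=2Q-1$, which carry a program number $j\in\{1,\dots,7\}$, a time $t\in\{0,\dots,P-1\}$ and a register $\rho\in\{0,1\}^2$.
\end{itemize}
We write these data in binary fields of fixed width, which takes $m=m(Q,L)=O(\log QL)$ bits. Strings which encode no mark are \emph{invalid}. Let $m'=m(bQ,QL)$.

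A \textbf{domain} is a word with marks $\lm_0\dots\lm_{i-1}\,\hd_{i,k}\,\rmk_{k-1}\dots\rmk_0$. It is one colony if its head is idle, and two colonies if its head is busy. Two marks \emph{match} if they can be neighbors in a concatenation of domains. The indices count up from the left end of a domain and down to its right end. Hence a word in which all neighbors match is a concatenation of domains, apart from fewer than $2Q$ sites at each end. In particular, it has no long stretch without a head.

\medskip\noindent\emph{Programs.} An \emph{instruction} is attached to one of the sites $0,\dots,2Q-1$ of a busy domain and is one of the involutions
\[
\rho_1\leftarrow\rho_1\oplus c,\qquad \rho_2\leftarrow\rho_2\oplus c,\qquad z\leftarrow z\oplus\rho_1\rho_2 .
\]
Here $z$ is the data bit of that site, and $c$ is $z$, or a constant, or a specified bit of the background of that site (letters are written in binary). A \emph{program} is a list of instructions numbered $0,\dots,P-1$. The rule depends on seven programs, which are chosen in Lemma \ref{lem:fixed}.

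\medskip\noindent\emph{Moves.} The involutions leave unchanged everything that is not mentioned.
\begin{itemize}
\item $U_1$ lets a head walk, together with whatever it carries: $\hd_{i,k}\,\rmk_{k-1}\leftrightarrow\lm_i\,\hd_{i+1,k-1}$.
\item $U_2$ merges and splits domains: $\hd_{Q-1,0}\,\hd_{0,Q-1}\leftrightarrow\hd_{Q-1,Q}(1,0,00)\,\rmk_{Q-1}$.
\item $U_3$ and $U_4$ act on the left symbol if it is a busy head with $t=0$. They exchange the program numbers $j$ and $j+1\le7$, for odd and even $j$ respectively.
\item $U_5$ and $U_6$ act on the left symbol if it is a busy head. For even and odd $t$ respectively, they execute instruction $t$ of program $j$ and exchange the times $t$ and $t+1 \bmod P$, provided that the head stands at the site of this instruction.
\item $U_7$ flips the alarm bit of the left symbol if the pair is bad.
\end{itemize}
A pair is \textbf{bad} in the following cases, none of which refers to its alarm bits.
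\begin{itemize}
\item[(B1)] One of the symbols is invalid, or the marks do not match.
\item[(B2)] The left symbol is a busy head with $t=0$ and $\rho\ne00$.
\item[(B3)] The left symbol is an idle head $\hd_{i,k}$ with data bit $1$, and $i=0$ or $i\ge m'$.
\item[(B4)] The left symbol is a busy head with $t<L$, and a word of $\F$ of length at most $r$ begins at position $t$ of the background of the pair.
\end{itemize}

Given $Q_0$, let $L_0=1$, $Q_n=b^nQ_0$, $L_{n+1}=Q_nL_n$ and $S_n=S(Q_n,L_n)$. When $n$ is fixed we omit it and use primes for level $n+1$. The background of a colony of $S$ is the background of one site of $S'$. We call the first $\lfloor Q^{3/4}\rfloor$ sites of a colony \emph{active}.

\begin{lemma}\label{lem:fixed}
One can choose a power $Q_0$ of $b$, and programs for all $S_n$, such that for every $n$, every background and all $a_1,a_2\in\Sigma'$, program $j$ of $S$ transforms the data
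\[
a_10^{Q-m'}a_20^{Q-m'}\quad\text{into}\quad \tilde a_10^{Q-m'}\tilde a_20^{Q-m'},\qquad(\tilde a_1,\tilde a_2)=U'_j(a_1,a_2),
\]
beginning and ending with the register $00$. Moreover, $m'\le Q^{3/4}$ and the programs write only at active sites.
\end{lemma}

\begin{proof}
A \emph{gate} is an operation $z\leftarrow z\oplus c_1c_2$, where $c_1,c_2$ are other bits or constants. It takes five instructions: load $c_1$ and $c_2$ into the register, write, and unload them.

We use the following standard fact. For a Turing machine $M$ with description $\langle M\rangle$, and a number $\tau$, there is a list of at most $C_M\tau^2$ gates which uses at most $C_M\tau^2$ scratch bits, initially zero. If $M$ halts on the input within $\tau$ steps, the list adds the output of $M$ modulo $2$ to a block of target bits. It only reads the input, and it returns the scratch bits to zero. The lengths of input and output are fixed and at most $\tau$. Any given gate of the list can be computed in time polynomial in $|\langle M\rangle|+\log\tau$. To get the list, one computes the space-time diagram of $M$ with the same small circuit in each cell \cite[Section 6.1]{AB}, copies the output, and undoes the computation \cite{bennett}.

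We first define programs from an \emph{arbitrary} machine $M$. Let $\tau=\lfloor Q^{1/3}\rfloor$ and let $\eta\in\A^{2L'}$ be the background of the domain. For $p\in\{0,1\}^{2m'}$ put
\[
G_j(p)=\bigoplus_{y=0}^{L'-1}M\bigl(Q',L',j,p,y,\eta_{[y,y+r')}\bigr)\in\{0,1\}^{2m'} .
\]
Let $p$ consist of the first $m'$ data bits of both colonies. Place a buffer $q$ of $2m'$ bits, and the scratch bits, at other active sites of the first colony. Program $j$ performs
\[
q\leftarrow q\oplus G_j(p),\qquad p\leftarrow p\oplus G_j(q),\qquad p\leftarrow p\oplus q,\qquad q\leftarrow q\oplus p,
\]
and is padded with trivial instructions. This requires at most $10L'C_M\tau^2+20m'$ instructions and $3m'+C_M\tau^2$ active sites. If these are not available, or the input of $M$ is longer than $\tau$, we take trivial programs. Call the resulting rule $S_M(Q,L)$. If $G_j$ is an involution, the four operations send $(p,0)$ to $(G_j(p),0)$.

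In $S_M(Q,L)$ the value $U_j(p)$ depends on the background only through one window of length $r$. Its position $y(j,p)<L$ is determined by $j$ and $p$; we put $y(j,p)=0$ if the background is not used. Consider the algorithm which, given $\langle M\rangle$ and $(Q,L,j,p,y,u)$, returns $U_j(p)$ evaluated with the window $u$ if $y=y(j,p)$, and returns $0^{2m}$ otherwise. It never runs $M$. It only does arithmetic, computes at most one gate, and tests at most $r$ prefixes of $u$ for membership in $\F$. So its running time is polynomial in $|\langle M\rangle|+\log QL$.

By Kleene's recursion theorem \cite[Section 6.1]{sipser}, there is a machine $M$ which writes down its own description and then runs this algorithm. We fix this $M$. Its running time on the inputs used in $G_j$ is polynomial in $\log QL$, and $\log_2Q_nL_n\le(\log_2Q_n)^2$. Hence, if $Q_0$ is large, then at every level $M$ halts within $\tau$ steps and all the size requirements are met. Only one term in $G_j(p)$ can be non-zero, and $G_j=U'_j$.
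\end{proof}

An idle domain is \textbf{clean} if its data have the form $a0^{Q-m'}$. It \emph{decodes} to $a\in\Sigma'$. A busy domain is clean if undoing the first $t$ instructions of its program gives the register $00$ and data $a_10^{Q-m'}a_20^{Q-m'}$. It decodes to $a_1a_2$.

A word $x$ is \textbf{regular} if it has no alarm and is a concatenation of clean domains. We write $Dx$ for its decoded word. Its \emph{grid} is the partition into colonies. Its \emph{layout} $\theta$ records which colonies are paired, where the heads stand, and the values $(j,t)$ of the busy heads. For a given background and grid, $x\mapsto(\theta,Dx)$ is a bijection from regular words onto all pairs of a layout and a word over $\Sigma'$.

\begin{lemma}\label{lem:moves}
There are at most $K=(QL)^c$ products of at most $K$ moves each, with $c$ an absolute constant, such that the following holds. We call their translates \textbf{routines}. In (c) and (d) the word may be finite, but the domains concerned must not contain its last site.
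\begin{itemize}
\item[(a)] Each of $U_1,\dots,U_6$ keeps a regular word regular, preserves its grid, and changes its decoded word by at most one move of $S'$.
\item[(b)] Bi-infinite regular words with the same grid and decoded word, whose layouts differ in finitely many places, are connected.
\item[(c)] If two neighboring colonies lie in clean domains, then for each $j$ some routine applies $U'_j$ to their decoded symbols. It preserves cleanness, the layout, the other decoded symbols, and everything outside these domains.
\item[(d)] Some routine produces a word with an alarm if the word has an alarm, a bad pair, an unclean domain, or a colony which decodes to an alarm. The same holds if a word of $\F$ of length at most $r$ begins in the background of two colonies as in (c).
\end{itemize}
\end{lemma}

\begin{proof}
(a) These moves change only the layout, except for the step between the times $P-1$ and $0$. By Lemma \ref{lem:fixed}, this step, in either direction, applies $U'_j$ to the decoded pair.

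(b) A program visits sites in an order which does not depend on the data. So a head can execute or undo any part of it by $O(QP)$ moves which depend only on the layout. We \emph{dissolve} a clean busy domain by going back to $t=0$, changing $j$ to $1$, walking to the middle and applying $U_2$. This does not change the decoded word. Dissolving finitely many domains in both words and walking the idle heads, we make the two layouts equal.

(c) Dissolve the busy domains which meet the two colonies, bring the two idle heads together, merge them and select program $j$. Execute all $P$ instructions. Then perform the preparatory moves in the reverse order, which restores the layout.

(d) For an alarm use the empty product, and for a bad pair use $U_7$. In an unclean busy domain go back to $t=0$. Either (B2) applies, or we can dissolve the domain and obtain an unclean idle one. In an unclean idle domain, walk the head to a misplaced $1$ and use (B3). If a colony decodes to an alarm, make it idle and use (B3) at its first site. In the last case merge the two colonies as in (c), run to the appropriate time $t<L$, walk to the appropriate site and use (B4).

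Each product in (c) and (d) has $O(QP)$ factors. Up to translation it is determined by the layouts of at most two domains, a program number, a site and a time. This gives the bound $K$.
\end{proof}

\begin{lemma}\label{lem:safe}
Suppose that the background has no factor in $\F$. A finite or bi-infinite regular word $x$ is safe if $Dx$ is safe. Conversely, a safe bi-infinite word $x$ is regular and $Dx$ is safe.
\end{lemma}

\begin{proof}
A regular word with safe $Dx$ has no bad pair, so $U_7$ fixes it. By Lemma \ref{lem:moves}(a) the set of such words is invariant under all moves, and these words have no alarms. Conversely, a safe bi-infinite word is regular by (d). By (c), each word connected to $Dx$ is decoded from a word connected to $x$, so by (d) it has no alarm.
\end{proof}

\section{Effective subshifts as ground states of quantum lattice-gas models}

We take $\C^{\Sigma_0}$ as the spin space and regard the involutions of $S_0$ as permutation matrices. Let $A$ be the projection onto the alarms. For $u\in\A^2$ we put
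\begin{equation}\label{eq:h}
h(u)=\sum_{j=1}^7\bigl(1-U_j(u)\bigr)+A\otimes1+1\otimes A .
\end{equation}
All terms are positive semidefinite and have integer matrix elements. A vector lies in $\ker H(u)$ exactly when its coordinates are constant on classes of connected words and vanish on unsafe words. The following is our main result.

\begin{theorem}\label{thm:main}
A subshift is the set of ground-state configurations of a finite-range quantum lattice-gas model if and only if it is effective. More precisely, if $\F$ is decidable in polynomial time, then the nearest-neighbor interaction \eqref{eq:h} satisfies $X(h)=X_\F$. Moreover, there is a constant $C$ such that for every translation-invariant state $\omega$ and every $s\geq1$,
\begin{equation}\label{eq:cost}
\omega\bigl(\eta_{[0,s)}\in\F\bigr)\le C\exp(s^{1/3})\,e(\omega).
\end{equation}
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm:necessary} and Remark \ref{rem:poly}, only the assertions about \eqref{eq:h} need a proof.

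Let $u$ be a factor of length $L_N$ of a sequence in $X_\F$. It is the background of one site of $S_N$. A single symbol which is not an alarm is a safe word, as it admits no moves. Applying Lemma \ref{lem:safe} $N$ times, we get a safe word of $S_0$ with background $u$. Thus $\ker H(u)\ne0$, and $X_\F\subset X(h)$.

To bound the energy of a forbidden word from below, we compare consecutive levels by a path argument like those used for Markov chains \cite{DS}. Let $\mu$ be a probability measure on words of a given finite length with a given background. Let $\Delta(\mu)$ be the maximum of the probability that there is an alarm and of the numbers $\sum_x|\mu(x)-\mu(Ux)|$, where $U$ runs over all moves.

\begin{lemma}\label{lem:descent}
Let $\mu$ be a probability measure on words of $S=S_n$ of length $\ell\ge10Q$. Put $B=(\ell QL)^{c_1}$, where $c_1$ is a large absolute constant.
\begin{itemize}
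\item[(i)] If a word of $\F$ of length at most $r$ begins in the background of a site at distance at least $4Q$ from both ends, then $\Delta(\mu)\ge1/B$.
\item[(ii)] After at most $3Q$ sites are removed from each end, the remaining background carries a probability measure $\mu'$ on words of $S'$ with $\Delta(\mu')\le B\Delta(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\delta=\Delta(\mu)$. At most $\ell K$ routines act inside the word, and each such routine $W$ satisfies
\begin{equation}\label{eq:routine}
\sum_x|\mu(x)-\mu(Wx)|\le K\delta .
\end{equation}
So the set $Z$ of words in which some routine produces an alarm has $\mu(Z)\le\ell K(K+1)\delta$.

A word without pairs of type (B1) has a grid. Call a colony \emph{inner} if there are at least $2Q$ sites on each side of it. It then lies in a domain which does not contain the last site. By Lemma \ref{lem:moves}(d), a word outside $Z$ has no alarm, has no pair of type (B1), and has all its inner colonies in clean domains. In case (i) the last part of Lemma \ref{lem:moves}(d) shows that no word lies outside $Z$, which proves (i).

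In (ii) we may assume $\mu(Z)\le1/2$, since always $\Delta(\mu')\le2$. Then for one of the $Q$ grids, the set $E$ of words with this grid and with the three properties just listed has $\mu(E)\ge1/(2Q)$. Let $\mu'$ be the law, under $\mu(\,\cdot\mid E)$, of the word decoded from the inner colonies. It has an alarm with probability at most $2Q\mu(Z)$.

Let $U'$ be a move of $S'$. Lemma \ref{lem:moves}(c) gives an involution $V$ of $E$ which acts as $U'$ on the decoded word and agrees at each point with some routine. Summing \eqref{eq:routine} over routines, we get
\[
\sum_y|\mu'(y)-\mu'(U'y)|\le2Q\sum_{x\in E}|\mu(x)-\mu(Vx)|\le2Q\ell K^2\delta .\qedhere
\]
\end{proof}

Given $s$, let $N$ be the first level with $r_N\ge s$. Then $N=O(s^{1/10})$ and $\log L_{N+1}=O((N+1)^2)$. Let $\Lambda=[-20L_{N+1},20L_{N+1}]$, and let $u\in\A^\Lambda$ satisfy $u_{[0,s)}\in\F$. Take a unit vector $\psi$ and put $\lambda=\langle\psi,H(u)\psi\rangle$ and $\mu(x)=|\psi(x)|^2$. Every move satisfies $\|\psi-U\psi\|^2\le2\lambda$, and an alarm has probability at most $\min(\lambda,1)$. The Cauchy-Schwarz inequality gives $\Delta(\mu)\le3\sqrt\lambda$.

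We apply Lemma \ref{lem:descent}(ii) at the levels $0,\dots,N-1$. This removes at most $6L_N$ letters of the background at each end, so (i) applies at level $N$. Each of the $N+1$ factors $B$ is bounded by a fixed power of $L_{N+1}$. Therefore
\[
\lambda\ge\exp\bigl(-C_1(N+1)^3\bigr)\ge\exp\bigl(-C_2s^{3/10}\bigr).
\]
This proves $X(h)\subset X_\F$. It also shows that the projection onto the event $\eta_{[0,s)}\in\F$ is bounded by $\exp(C_2s^{3/10})H_\Lambda$. Since $\omega(H_\Lambda)\le|\Lambda|e(\omega)$ and $\log|\Lambda|=O(s^{1/5})$, we obtain \eqref{eq:cost}.
\end{proof}

In particular, $X_\alpha$ is the set of ground-state configurations of a non-frustrated finite-range model exactly when $\alpha$ is computable. We also get a one-dimensional quantum version of Berger's theorem \cite{berger}.

\begin{corollary}
No algorithm decides, given $d$ and a positive semidefinite integer matrix $h$ on $\C^d\otimes\C^d$, whether $\sum_{i=1}^{N}h_{i,i+1}$ has a non-zero kernel for all $N$.
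\end{corollary}

\begin{proof}
Let $\A$ have one letter. Given a Turing machine, let $\F$ consist of the words $u$ such that the machine halts within $|u|$ steps. The machine $M$ of Lemma \ref{lem:fixed}, a polynomial bound on its running time, and hence $Q_0$ and $h$, can all be computed from the given machine. The model is non-frustrated if and only if that machine never halts.
\end{proof}

\section{Uniqueness of the ground state}

We now describe the spins in a ground state $\omega$ of \eqref{eq:h}. Let $\mu$ be the joint law of the particle configuration $\eta$ and the word of symbols $x$. Since $\omega(1-U)=0$ for every move $U$, the measure $\mu$ is invariant under moves. Alarms have probability zero, so $x$ is almost surely safe.

By Lemma \ref{lem:safe} we can define regular words $x^0=x$ and $x^{n+1}=Dx^n$, where the colony containing site $0$ becomes the new site $0$. Let $\theta^n$ be the layout of $x^n$, and let $g_n\in\{0,\dots,Q_n-1\}$ be the position of site $0$ in its colony. Moves preserve $g=(g_0,g_1,\dots)$, and the shift acts on $g$ by adding one with carry.

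\begin{theorem}\label{thm:nonperiodic}
No pure ground state of \eqref{eq:h} is periodic.
\end{theorem}

\begin{proof}
The indicator $I$ of a given value of $(g_0,\dots,g_{n-1})$ agrees on safe words with a local function, and $I\circ T^{L_n}=I$. Correlations in a pure state decay at infinity \cite[Section 2.6]{BR}, so $\omega(I)=\omega(I)^2$. Thus $g$ is not random, and a period of $\omega$ would be divisible by every $L_n$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $X=X_\F$ be uniquely ergodic with invariant measure $\nu$. Assume that
\begin{itemize}
\item[(i)] $\nu$ is ergodic for $T^{b^k}$ for every $k$;
\item[(ii)] for $\nu$-almost every $\eta$, no other element of $X$ differs from $\eta$ at only finitely many sites.
\end{itemize}
Then the model \eqref{eq:h} has exactly one translation-invariant ground state.
\end{theorem}

\begin{proof}
Such a state is obtained by averaging translates of any ground state. Let $\omega$ be one. We show first that $\mu$ is uniquely determined, and then that $\mu$ determines $\omega$.

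\medskip
1) The law of $\eta$ is $\nu$, and $g$ is uniformly distributed. The law of $\eta$ given $(g_0,\dots,g_{n-1})$ is $T^{L_n}$-invariant and absolutely continuous with respect to $\nu$. By (i) it equals $\nu$, so $\eta$ and $g$ are independent.

Condition on $(\eta,g)$, and suppose that the law of $x^n$ is invariant under the moves of $S_n$, as it is for $n=0$. It is then invariant under every measurable bijection which sends each word to a connected one. By Lemma \ref{lem:moves}(c), the law of $x^{n+1}$ is invariant under the moves of $S_{n+1}$. By Lemma \ref{lem:moves}(b), given $x^{n+1}$ and the layout outside a finite interval, all admissible layouts inside it are equally likely. A layout is a tiling of $\Z$ by finitely many kinds of monomers and dimers. Such tilings form a mixing Markov shift, so by the Perron-Frobenius theorem only one law has this property. By induction, the $\theta^n$ have uniquely determined laws and are independent of each other and of $(\eta,g)$.

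Let $B_n$ be the event that some site of $x^n$ in $[-2,2]$ is active or carries a head. It depends only on $g_n$ and $\theta^n$. A colony contains at most one head, so $\mu(B_n)=O(Q_n^{-1/4})$. Outside $B_n$, the symbols of $x^n$ in $[-2,2]$ have data bits $0$, and their marks are determined by $g_n$ and $\theta^n$.

Given the background, grid and layout, a symbol depends only on the symbols decoded from its own domain. Hence, for a fixed interval $\Lambda$ and large $n$, the word $x_\Lambda$ is outside $B_n$ a fixed function of $\eta,g,\theta^0,\dots,\theta^n$. Letting $n\to\infty$, we see that $\mu$ is unique.

\medskip
2) We claim that for almost every $(\eta,x)$ the following holds. If $(\tilde\eta,\tilde x)$ differs from it at finitely many sites, $\tilde\eta\in X$ and $\tilde x$ is safe, then $\tilde\eta=\eta$ and $\tilde x$ is connected to $x$.

The first equality is (ii). At each level, $x^n$ and $\tilde x^n$ have the same grid and differ at finitely many sites. A domain of $x^n$ which avoids these sites is also a domain of $\tilde x^n$. So for large $n$ all differences lie in $[-2,2]$. Almost surely $B_n$ fails for some such $n$. Then every head of $x^n$ is a head of $\tilde x^n$, so all marks agree. The data bits in $[-2,2]$ vanish in both words. Thus $x^n=\tilde x^n$. Descending through the levels with Lemma \ref{lem:moves}(b) and (c), we connect $x$ to $\tilde x$.

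\medskip
3) Let $v,\tilde v$ be configurations of letters and symbols on an interval $\Lambda$, and let $\varrho$ be the density matrix of $\omega$ on an interval $\Gamma\supset\Lambda$. Then
\[
\omega\bigl(|\tilde v\rangle\langle v|\bigr)=\sum_z\varrho(vz,\tilde vz),
\]
where $z$ runs over configurations on $\Gamma\setminus\Lambda$. We have $\varrho U=\varrho$ for all moves in $\Gamma$. So a term equals $\mu(vz)$ if $vz$ and $\tilde vz$ have the same background and are connected in $\Gamma$. Any other term has modulus at most $\sqrt{\mu(vz)\mu(\tilde vz)}$. Together these other terms contribute at most $\mu(E_\Gamma)^{1/2}$, where $E_\Gamma$ is the union of the corresponding cylinders $vz$ with $\mu(\tilde vz)>0$.

The events $E_\Gamma$ decrease as $\Gamma$ grows. On their intersection, replacing $v$ by $\tilde v$ gives a point of the support of $\mu$ which is not connected to the original one. By 2) the intersection has measure zero. So $\omega$ is determined by $\mu$.
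\end{proof}

\begin{example}
Sturmian systems satisfy (i) for every $b$. They satisfy (ii), because a half-line determines $\phi_0$ modulo $1$, and all but countably many values of $\phi_0$ determine the sequence. The Thue-Morse system has only dyadic eigenvalues \cite{fogg}, so (i) holds with $b=3$. Two Thue-Morse sequences which agree far away have the same decomposition into substitution blocks of length $2^k$, and the two kinds of blocks differ at every site. This gives (ii).
\end{example}

\section{Strict boundary condition -- stability of Sturmian ground states}

\begin{definition}
A non-frustrated model is \textbf{stable} if for every $k$ there is $\varepsilon>0$ with the following property. For every real function $f$ of $\eta_0,\dots,\eta_{k-1}$ with $|f|\le\varepsilon$, the translation-invariant states which minimize $e(\omega)+\omega(f)$ are exactly the translation-invariant ground states of the unperturbed model.
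\end{definition}

A uniquely ergodic subshift satisfies the \textbf{strict boundary condition} \cite{miekisz,EKM} if for every word $w$, the number $N_w(u)$ of its occurrences in a factor $u$ differs from $\nu(w)|u|$ by a bounded amount. The condition is necessary for stability, by the same argument as in classical models \cite{miekisz,GM1}.

\begin{theorem}\label{thm:sbc}
If a finite-range model is stable and $X(h)$ is uniquely ergodic, then $X(h)$ satisfies the strict boundary condition. In particular, $X(h)$ is not the Thue-Morse system.
\end{theorem}

\begin{proof}
For a factor $u$ take a unit vector $\psi\in\ker H(u)$, repeat $|u\rangle\otimes\psi$ periodically, and average over translations. For the resulting state, and $f=\pm\varepsilon1_w$ with the appropriate sign,
\[
|u|\bigl(e(\omega)+\omega(f)-\nu(f)\bigr)\le R\|h\|+\varepsilon|w|-\varepsilon\bigl|N_w(u)-\nu(w)|u|\bigr| .
\]
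Stability makes the left side non-negative, which proves the first assertion.

Let $a(N)$ count the unequal pairs among the first $N$ pairs of neighbors in the Thue-Morse sequence. Then $a(2N)=2N-a(N)$ and $a(2N+1)=a(2N)+1$. So such pairs have frequency $2/3$, and $a(N)-2N/3$ increases by $1/3$ whenever $N$ is replaced by $4N+1$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $\alpha\in(0,1)$ be an irrational algebraic number. There is a non-frustrated nearest-neighbor quantum lattice-gas model with $X(h)=X_\alpha$ which has a unique translation-invariant ground state, has no periodic pure ground state, and is stable.
\end{theorem}

\begin{proof}
A Sturmian word of length $s$ determines the phase $\phi_0$ only up to about $1/s$. The energy given by \eqref{eq:cost} is far too small to prevent slips of the phase of this size. We therefore add two classical tracks which record the phase much more precisely.

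\medskip
1) \emph{The extended subshift.} The letters are $\eta_i=(n_i,\sigma_i,z_i)\in\{0,1\}^2\times\{0,1,2,3\}$. Let $\Z_2$ be the group of $2$-adic integers. For $a=2^v(2u+1)\in\Z_2$ put $\val(a)=v$ and $k(a)=u\bmod2^v\in\{0,\dots,2^v-1\}$, and put $\val(0)=\infty$. Let $s_v=4^{v+1}$. We say that a word $\eta_{[0,s_v)}$ \emph{fits} a pair $(\phi,a)\in[0,1]\times\Z_2$ if the numbers $\phi_i=\phi+i\alpha-\sum_{0\le l<i}n_l$ satisfy, for $0\le i<s_v$,
\begin{itemize}
\item[(F1)] $\phi_{i+1}\in[0,1]$;
\item[(F2)] $\sigma_i\equiv\val(a+i)\pmod 2$ whenever $\val(a+i)\le2v+1$;
\item[(F3)] $2^{k(a+i)}\phi_i\in[z_i/4,(z_i+1)/4]$ modulo $1$ whenever $\val(a+i)\le v$.
\end{itemize}
In that case a subword of length $s_{v'}$, $v'\le v$, which begins at $i$ fits $(\phi_i,a+i)$.

Suppose that one word of length $s_v$ fits both $(\phi,a)$ and $(\tilde\phi,\tilde a)$. We claim that
\begin{equation}\label{eq:phase}
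a\equiv\tilde a\pmod{2^{2v+1}},\qquad|\phi-\tilde\phi|\le C_\alpha2^{-2^v}.
\end{equation}
If $\val(a-\tilde a)=w\le2v$, choose $i<s_v$ with $\val(a+i)=w+1$. Then $\val(\tilde a+i)=w$, contrary to (F2). This proves the congruence. Every $k<2^v$ occurs as $k(a+i)$ at a site with $\val(a+i)=v$. So (F3) gives $\|2^k(\phi-\tilde\phi)\|\le1/4$ for all these $k$, where $\|\cdot\|$ is the distance to $\Z$. By induction on $k$ we get $\|\phi-\tilde\phi\|\le2^{-k-2}$. Finally, (F1) with $i=0$ gives $|\phi-\tilde\phi|\le\max(\alpha,1-\alpha)<1$, and \eqref{eq:phase} follows.

Let $\F$ consist of the words of lengths $s_v$, $v\ge0$, which fit no pair. This family is decidable in polynomial time. Indeed, only the $s_v$ residues of $a$ modulo $s_v$ matter. For each of them we check (F2) and impose the conditions (F3) in the order of increasing $k$. After those with exponent $k$, the admissible phases form one arc of length at most $2^{-k-2}$, possibly empty. At the end we intersect it with the interval given by (F1). This requires only comparisons of $\alpha$ with rationals having $O(s_v)$ digits, which take polynomial time for algebraic $\alpha$.

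Let $Y=X_\F$. Its projection onto the first track is $X_\alpha$. By compactness and \eqref{eq:phase}, each $\eta\in Y$ satisfies (F1)--(F3), for all $i\in\Z$ and all $v$, with a unique pair $(\phi,a)$, and this pair modulo $1$ in $\phi$ is determined by any right half-line of $\eta$. We get a measurable map $Y\to(\mathbb R/\Z)\times\Z_2$ which carries $T$ to the rotation by $(\alpha,1)$. Outside a set of Haar measure zero, each point has exactly one preimage. The rotations by $3^k(\alpha,1)$, $k\ge0$, are uniquely ergodic. So $Y$ satisfies the assumptions of Theorem \ref{thm:unique} with $b=3$.

We take the interaction \eqref{eq:h} for $\F$ and regard $\sigma_i,z_i$ as parts of the spin. By Theorems \ref{thm:main}, \ref{thm:nonperiodic} and \ref{thm:unique}, only stability remains to be proved.

\medskip
2) \emph{The density.} Let $\omega$ be any translation-invariant state and put $p_v=\omega(\eta_{[0,s_v)}\in\F)$. Fix $N\geq1$. Let $V(\eta)$ be the largest $v\le N$ such that $\eta_{[0,s_v)}$ fits some pair, and let $\Phi(\eta)$ be the phase of one such pair, chosen as a function of that word. If there is no such $v$, put $V=-1$ and $\Phi=0$. The local function
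\[
J=n_0-\alpha+\Phi\circ T-\Phi
\]
has mean $\omega(n_0)-\alpha$, and $|J|\le2$.

If $V(\eta)=v\ge1$, the word $\eta_{[1,1+s_{v-1})}$ fits a pair with phase $\Phi(\eta)+\alpha-n_0$. Hence $V(T\eta)\ge v-1$, and the same word fits a pair with phase $\Phi(T\eta)$. By \eqref{eq:phase}, $|J|\le C_\alpha2^{-2^{v-1}}$. The event $V\le0$ has probability at most $p_1$, and the event $V=v<N$ has probability at most $p_{v+1}$. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:density}
|\omega(n_0)-\alpha|\le2p_1+C_\alpha\sum_{v\ge1}2^{-2^{v-1}}p_{v+1}\le C'e(\omega).
\end{equation}
In the last step we used \eqref{eq:cost}, which gives $p_{v+1}\le C\exp(4^{(v+2)/3})e(\omega)$, and the inequality $4^{1/3}<2$.

\medskip
3) \emph{Other patterns.} Let $k\ge2$, and let $\nu$ be the Sturmian measure. Consider the connected directed graph whose $k$ vertices are the Sturmian factors of length $k-1$ and whose $k+1$ edges are the factors of length $k$. Among functions on edges, the gradients $\chi\circ T-\chi$ form a subspace of codimension two. The functions $1$ and $n_0$ are independent modulo gradients. Indeed, if $c_0+c_1n_0$ is a gradient, then averaging with $\nu$ gives $c_0+c_1\alpha=0$, and averaging along a directed cycle gives $c_0+c_1\beta=0$ for a rational $\beta$. So every function of $n_0,\dots,n_{k-1}$ can be written as
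\[
f=c_0+c_1n_0+\chi\circ T-\chi+\tilde f,
\]
where $\tilde f$ vanishes on Sturmian factors and all terms depend linearly on $f$.

If $s_v\ge k$, then by (F1) we have $\tilde f=0$ unless $\eta_{[0,s_v)}\in\F$. Together with \eqref{eq:cost} and \eqref{eq:density}, this gives
\[
|\omega(f)-\nu(f)|\le C_k\|f\|_\infty\,e(\omega).
\]
If $\|f\|_\infty\le1/(2C_k)$, then $e(\omega)+\omega(f)\ge\nu(f)+e(\omega)/2$. The unperturbed ground state attains the value $\nu(f)$, and so it is the only minimizer.
\end{proof}

\section{Discussion}

We have shown that in one dimension the only restriction on the order forced by non-frustrated finite-range quantum interactions is computability. The Fibonacci system, which classically needs interactions of infinite range, is produced by a nearest-neighbor model with a unique translation-invariant ground state. Taking $f=\pm\varepsilon n_0$ in Theorem \ref{thm:stable}, we see that its irrational density does not respond to a small chemical potential. Thue-Morse order can be produced just as well, but it is destroyed by an arbitrarily weak nearest-neighbor interaction between the particles.

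Several questions remain. We do not know how small the spins can be; a Fibonacci chain with a few states per site would be of interest. We do not know whether non-periodic order in one dimension can survive all small local perturbations, including those which act on the spins. Finally, a finite-range quantum chain has a unique equilibrium state at every positive temperature \cite{araki}, so the order found here is confined to zero temperature. It is natural to ask whether an array of such chains, coupled ferromagnetically, retains it at low temperatures.

\end{document}
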